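\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\title[Groups with actions having stabilizers of prime power order]{A
characterization of groups acting on contractible spaces with
stabilizers of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clh}{{\scriptstyle\bf H}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\PP}{\mathfrak P}
\newcommand{\XX}{\mathfrak X}
\newcommand{\TT}{\mathfrak T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Finf}{\mathrm{F}_\infty}
\newcommand{\HP}[1]{{\clh}_{#1}{\mathfrak P}}
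\newcommand{\HF}[1]{{\clh}_{#1}{\mathfrak F}}
\newcommand{\rH}{\widetilde H}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pf}{\noindent{\sl Proof.} }

\begin{document}

\begin{abstract}
Write $\FF$ for the finite groups and $\PP$ for the groups of prime
power order.  We show that a group in Kropholler's class $\HF1$ lies
in $\HP1$ if and only if there is a bound on the ranks of the
elementary abelian groups that occur as $K/\Fit K$ for its finite
subgroups $K$.  For a finite group we find the least dimension of a
contractible complex with stabilizers in $\PP$, apart from one case in
which the answer is three or four.  We prove that
$\HP n\subsetneq\HF n\subsetneq\HP{n+1}$ for every finite $n$, while
the two hierarchies agree at every infinite level.  Finally, we
disprove the conjecture of Leary and Nucinkis concerning groups of
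type $\FF\FP_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be a class of groups; all our classes are closed under
isomorphisms and passage to subgroups.  By a $G$-complex we mean a
$G$-CW-complex.  The class $\clh_1\XX$ consists of the groups $G$ that
have a contractible $G$-complex of finite dimension whose stabilizers
belong to $\XX$.  Kropholler's hierarchy~\cite{k} is obtained by
putting $\clh_0\XX=\XX$ and $\clh_{\alpha+1}\XX=\clh_1(\clh_\alpha\XX)$,
and taking unions at limit ordinals.  The union of all the levels is
$\clh\XX$.  We are concerned with the hierarchies that start from the
class $\FF$ of finite groups and from the class $\PP$ of groups of
prime power order, the trivial group included.

Leary and Nucinkis~\cite[Theorem~3.8]{ln} proved that
$\FF\subsetneq\HP1\subsetneq\HF1$ and that $\clh\PP=\clh\FF$.  They
showed that a group in $\HF1$ belongs to $\HP1$ if its finite
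subgroups have bounded order, and that it does not if it contains
finite groups of Lie type of arbitrarily large rank.  Our main result
replaces these two conditions by one that is necessary and sufficient.
For a finite group $K$ let $\Fit K$ be the Fitting subgroup.  For any
group $G$, let $r(G)$ be the supremum of the integers $n$ for which
$G$ has a finite subgroup $K$ with $K/\Fit K$ elementary abelian of
rank~$n$.  We prove in Theorem~\ref{main} that
$$G\in\HP1\quad\Longleftrightarrow\quad G\in\HF1\ \hbox{ and }\ r(G)<\infty.$$
For example, every linear group in $\HF1$ is in $\HP1$.

The proof rests on a study of the least dimension $d(G)$ of a
contractible $G$-complex with stabilizers in $\PP$, for $G$ finite.
Such complexes are built in~\cite{ln} by iterated joins.  Hambleton
and Yal\c c\i n~\cite[Theorem~2.1]{hy} gave a second construction,
starting from a join with one factor for each prime dividing $|G|$,
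and finite-dimensional mod-$p$ acyclic complexes with $p$-group
stabilizers go back to Jackowski, McClure and
Oliver~\cite[Theorem~2.14]{jmo}.  In Theorem~\ref{dim} we show that
$d(G)$ is given by the homology of $p$-subgroup posets, except for an
ambiguity between the values $3$ and $4$ that we have not been able to
remove.  In Theorem~\ref{rank} we deduce that
$r(G)\leq d(G)\leq c\,(r(G)+1)$ for an absolute constant~$c$.  This
upper bound uses the classification of the finite simple groups.

Januszkiewicz, Kropholler and Leary~\cite{jkl} showed that the classes
$\HF\alpha$ are distinct for countable $\alpha$, and Fournier-Facio
and Sun~\cite{fs} have since separated them using finitely generated
torsion-free simple groups.  Here we compare the two hierarchies with
each other at every level.  Theorem~\ref{levels} states that
$$\PP\subsetneq\FF\subsetneq\HP1\subsetneq\HF1\subsetneq\HP2\subsetneq
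\HF2\subsetneq\cdots,$$
and that $\HP\alpha=\HF\alpha$ for $\alpha\geq\omega$.  Each strict
inclusion is witnessed by an explicit finitely generated soluble group.

In the last section we turn to cohomology relative to finite
subgroups.  Leary and Nucinkis conjectured that a group is of type
$\FF\FP_\infty$ exactly when it is of type $\FP_\infty$ and its
subgroups of prime power order fall into finitely many conjugacy
classes~\cite[Conjecture~4.3]{ln}; see also~\cite{sjg}.
Theorem~\ref{counter} shows that this is false, even for a group of
type $\Finf$ with a single conjugacy class of non-trivial finite
subgroups.

\medskip
\section{Finite groups acting with stabilizers in $\PP$}
\medskip

In this section $G$ is finite.  For a prime $p$, let $S_p(G)$ be the
poset of non-trivial $p$-subgroups of $G$.  We identify a poset with
its realization, and we use the convention
$\rH_{-1}(\emptyset;\F_p)=\F_p$.  Let $h_p(G)$ be the largest $k$ such
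that
$$\rH_{k-1}\big(S_p(N_G(P)/P);\F_p\big)\neq0$$
for some $p$-subgroup $P$, possibly trivial, and let
$h(G)=\max_p h_p(G)$.  The role of these homology groups in the
homological algebra of the orbit category is explained by
Grodal~\cite{grodal}.

\begin{theorem}\label{dim}
Let $G$ be a finite group that is not in $\PP$.  If $h(G)\geq4$ then
$d(G)=h(G)$.  If $h(G)\leq2$ then $d(G)=3$.  If $h(G)=3$ then $d(G)$
is $3$ or $4$.
\end{theorem}

For a $G$-complex $X$ and a $p$-subgroup $P$, let $X^{>P}$ be the
union of the sets $X^Q$ over all $p$-subgroups $Q$ properly containing
$P$.  As $N_Q(P)>P$ for each such $Q$, it suffices to take
$Q\leq N_G(P)$.  The first lemma is the argument
of~\cite[Proposition~3.5]{ln}, applied to a fixed point set.

\begin{lemma}\label{nerve}
Let $X$ be a $G$-complex with stabilizers in $\PP$, and let $P$ be a
$p$-subgroup.  If $X^Q$ is mod-$p$ acyclic for each $p$-subgroup
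$Q>P$, then $X^{>P}$ has the same mod-$p$ homology as $S_p(N_G(P)/P)$.
\end{lemma}

\pf Let $Q$ range over the $p$-subgroups with $P<Q\leq N_G(P)$.  The
sets $X^Q$ cover $X^{>P}$, and the cones $\{R/P: R\geq Q\}$ cover
$S_p(N_G(P)/P)$.  In either cover, an intersection of members is
mod-$p$ acyclic if the corresponding subgroups generate a $p$-group,
and is empty otherwise.  So both spaces have the mod-$p$ homology of
the same nerve.  \qed

\begin{corollary}\label{lower}
If $G$ has a mod-$p$ acyclic complex $X$ of dimension $n$ with
stabilizers in $\PP$, then $h_p(K)\leq n$ for every subgroup $K\leq G$.
\end{corollary}

\pf We may assume that $K=G$.  By Smith theory $X^P$ is mod-$p$
acyclic for every $p$-subgroup $P$.  Hence
$\rH_{k-1}(X^{>P};\F_p)\cong H_k(X^P,X^{>P};\F_p)$, which vanishes for
$k>n$.  Now apply Lemma~\ref{nerve}.  \qed

\medskip
Let $W$ be a finite group.  Call a $\Z W$-module $M$ {\sl
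cohomologically trivial at $p$} if $\widehat H^*(Q;M)=0$ for all
$p$-subgroups $Q\leq W$.  Free modules and uniquely $p$-divisible
modules have this property.  By the theorem of Nakayama and
Rim~\cite[VI.8]{brown}, a module that is cohomologically trivial at
every prime has projective dimension at most one, and is projective if
it is also $\Z$-free.  We shall also use the Eilenberg swindle: the
sum of a projective module and a free module of large enough infinite
rank is free.  The next lemma is standard.

\begin{lemma}\label{tate}
Let $Y$ be a finite-dimensional $W$-complex whose reduced integral
homology is a module $M$ concentrated in one degree.  If $Y^Q$ is
mod-$p$ acyclic for every non-trivial $p$-subgroup $Q$, then $M$ is
cohomologically trivial at $p$.
\end{lemma}

\pf Fix a non-trivial $p$-subgroup $Q$, and let $\Sigma$ be the set of
points with non-trivial stabilizer in $Q$.  Since $S_p(Q)$ is a cone,
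$\Sigma$ is mod-$p$ acyclic by Lemma~\ref{nerve}.  So
$\widetilde C_*(\Sigma)$ has uniquely $p$-divisible homology, while
$C_*(Y,\Sigma)$ consists of free $\Z Q$-modules.  Both complexes are
bounded, so the Tate cohomology of $Q$ vanishes on each of them, and
hence on $\widetilde C_*(Y)$.  \qed

\medskip
We build complexes by descending induction over the $p$-subgroups, in
the manner of Oliver~\cite{oliver}.  The difficulty is that cells
attached for the sake of the prime $p$ may create high-dimensional
homology at other primes.  The following lemma prevents this.

\begin{lemma}\label{step}
Let $n\geq3$, and let $A$ be a possibly empty $W$-complex of dimension
at most $n$ such that:
\begin{enumerate}
\item[(a)] $A^Q$ is mod-$p$ acyclic for every non-trivial $p$-subgroup
$Q\leq W$;
\item[(b)] $H_j(A;\Z[1/p])=0$ for $j\geq n-1$;
\item[(c)] $H_n(A;\F_p)=0$, and also $H_2(A;\F_p)=0$ if $n=3$.
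\end{enumerate}
Then $H_j(A;\Z)=0$ for $j\geq n-1$.  Moreover, by attaching free
orbits of cells of dimension at most $n$ to $A$, one can obtain a
mod-$p$ acyclic complex $B$ with $H_j(B,A;\Z[1/p])=0$ for $j\geq n-1$.
\end{lemma}

\pf By (b), the groups $H_n(A)$ and $H_{n-1}(A)$ are $p$-torsion
groups.  The first is free abelian, and the second has no element of
order $p$ by~(c).  So both vanish.

Attach free orbits of cells of dimension at most $n-2$ to obtain an
$(n-3)$-connected complex $Y$.  Homology in degrees $n-1$ and $n$ is
unchanged, so the only reduced homology of $Y$ is $M=H_{n-2}(Y)$.  By
Lemma~\ref{tate}, $M$ is cohomologically trivial at $p$.

Choose generators $m_i$ for $M$, indexed by $i\in I$.  Wedge on to $Y$
a free orbit of $(n-2)$-spheres for each $i\in I$ and each integer
$j\geq1$.  The resulting complex $Y'$ has $H_{n-2}(Y')=M'=M\oplus E$,
where $E$ is $\Z W$-free on the classes $s_{i,j}$ of the new spheres.
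Let $\Pi\leq M'$ be the submodule generated by the elements
$$m_i+p\,s_{i,1},\qquad s_{i,j}+p\,s_{i,j+1}\qquad(i\in I,\ j\geq1).$$
Their images in $E$ are $\Z W$-linearly independent, as one sees by
looking at the largest second index in a relation.  So $\Pi$ is free
and projects injectively to $E$.  Clearly $\Pi+pM'=M'$.  Put
$$N=\{x\in M' : p^kx\in\Pi\hbox{ for some }k\geq0\}.$$
Then $M'/N$ is uniquely $p$-divisible, and so $N$ is cohomologically
trivial at $p$.  Since $\Pi$ is free and $N/\Pi$ is a $p$-torsion
group, $N$ is also cohomologically trivial at every other prime.
Hence there is an exact sequence
$$0\to E_n\to E_{n-1}\to N\to0$$
in which, after a swindle, $E_n$ and $E_{n-1}$ are free.

If $n=3$ we can arrange that $E_3=0$.  Indeed, in this case $M$ has no
$p$-torsion, by~(c).  So $N$ projects injectively to $E$, and is
therefore $\Z$-free and thus projective.  Wedge on further free orbits
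of circles, and add the free module that they span to each of $M'$,
$E$, $\Pi$ and $N$.  If enough circles are used then $N$ becomes free,
and we take $E_2=N$.

Every class in $M'$ is spherical.  Attach free orbits of $(n-1)$-cells
to $Y'$ so as to realize the map $E_{n-1}\to M'$.  The new complex has
$H_{n-2}=M'/N$, $H_{n-1}=E_n$, and no other reduced homology.  If
$n\geq4$, it is simply connected and $(n-3)$-connected, so its
Hurewicz map is onto in degree $n-1$.  We may therefore attach free
orbits of $n$-cells along a basis of $E_n$.  In all cases we obtain a
complex $B$ whose only reduced homology is $M'/N$, so $B$ is mod-$p$
acyclic.

The complex $C_*(B,A)$ begins $E_n\to E_{n-1}\to C_{n-2}(B,A)$, and
its first map is the given inclusion.  The component of the second map
in the summand $E$ of $C_{n-2}(B,A)$ is the composite
$E_{n-1}\to N\to E$.  As $N[1/p]=\Pi[1/p]$ embeds in $E[1/p]$, the
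complex becomes exact in degrees $n$ and $n-1$ when $p$ is inverted.
\qed

\begin{proposition}\label{local}
Suppose that $n\geq\max\{4,h_p(G)\}$, or that $n=3$ and $h_p(G)\leq2$.
There is a $G$-complex $X_p$ of dimension at most $n$, whose
stabilizers are $p$-groups, such that $X_p^P$ is mod-$p$ acyclic for
every $p$-subgroup $P$, including $P=1$, and such that
$H_j(X_p^{>1};\Z)=0$ for $j\geq n-1$.
\end{proposition}

\pf Treat the conjugacy classes of $p$-subgroups in order of
non-increasing size, starting from the empty complex.  Suppose that
$P$ represents the next class.  Suppose also that we have a complex
$X$ of dimension at most $n$, with stabilizers in the classes already
treated, such that for each $Q$ in those classes $X^Q$ is mod-$p$
acyclic and
$$H_j(X^Q,X^{>Q};\Z[1/p])=0\qquad\hbox{for }j\geq n-1.$$
Put $W=N_G(P)/P$ and $A=X^P=X^{>P}$.  We check the hypotheses of
Lemma~\ref{step}.  Condition (a) holds by assumption.  Filter $A$ by
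the order of the stabilizer in $G$.  The successive quotients of its
chain complex are direct sums of complexes $C_*(X^Q,X^{>Q})$ with
$Q>P$, which gives~(b).  Condition (c) follows from Lemma~\ref{nerve}
and the bound on $h_p(G)$.

Take $B$ as in Lemma~\ref{step}, and attach $G\times_{N_G(P)}B$ to $X$
along $G\times_{N_G(P)}A$.  The new cells have stabilizers conjugate
to $P$.  The fixed set of $P$ becomes $B$, and the fixed sets of the
subgroups treated earlier do not change.  This completes the inductive
step.  At the last step $A=X_p^{>1}$, so the final claim is the first
assertion of Lemma~\ref{step}.  \qed

\medskip
\noindent{\sl Proof of Theorem~\ref{dim}.}  Corollary~\ref{lower}
gives $d(G)\geq h(G)$.  A subgroup of $G$ that is minimal subject to
not being in $\PP$ has all proper subgroups nilpotent, and so is
soluble.  Casacuberta and Dicks~\cite{cd} proved that a finite soluble
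group acting on an acyclic complex of dimension at most two fixes a
point.  Hence $d(G)\geq3$.

Let $n=3$ if $h(G)\leq2$, and let $n=\max\{4,h(G)\}$ otherwise.  It
remains to show that $d(G)\leq n$.  Let $A$ be the disjoint union of
the complexes $X_p^{>1}$ of Proposition~\ref{local}, for the primes
$p$ dividing $|G|$.  Attach free orbits of cells of dimension at most
$n-1$ to obtain an $(n-2)$-connected complex $Y$.  Since
$H_n(A)=H_{n-1}(A)=0$, the only reduced homology of $Y$ is
$M=H_{n-1}(Y)$, and $M$ embeds in $C_{n-1}(Y,A)$.  Thus $M$ is
$\Z$-free.  For each non-trivial $p$-subgroup $Q$ we have $Y^Q=X_p^Q$,
so $M$ is cohomologically trivial at every prime by Lemma~\ref{tate}.
Hence $M$ is projective.  Wedge on enough free orbits of
$(n-1)$-spheres to make it free, and attach free orbits of $n$-cells
along a basis, using the Hurewicz theorem.  The result is simply
connected and acyclic, and its stabilizers lie in $\PP$.  \qed

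\begin{remark}
We do not know whether $h(G)=3$ always implies $d(G)=3$.  Our proof
breaks down only at the use of the Hurewicz map in Lemma~\ref{step}.
This case has no bearing on the results about infinite groups.
\end{remark}

\medskip
\section{Dimension and the Fitting subgroup}
\medskip

\begin{theorem}\label{rank}
There is a constant $c$ such that every finite group $G$ satisfies
$$r(G)\leq d(G)\leq c\,(r(G)+1).$$
If $G$ is soluble and $r(G)\geq4$, then $d(G)=r(G)$.
\end{theorem}

We use the following results of Quillen~\cite{quillen}.  The poset
$S_p(G)$ is homotopy equivalent to its subposet $A_p(G)$ of elementary
abelian subgroups, and it is contractible if $O_p(G)\neq1$.  The poset
of $p$-subgroups properly containing a $p$-subgroup $P$ is homotopy
equivalent to $S_p(N_G(P)/P)$.  Finally, if an elementary abelian
$p$-group $E$ of rank $n\geq1$ acts faithfully on a soluble $p'$-group
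$N$, then the $(n-1)$-dimensional complex $A_p(N\rtimes E)$ has
non-zero top homology~\cite[Theorem~11.2]{quillen}.

\begin{lemma}\label{section}
If $S$ is a section of a finite group $G$, then $r(S)\leq r(G)$.  In
particular $r(G)\geq n$ if $G$ has a section $N\rtimes E$, where $N$
is a nilpotent $p'$-group and $E\cong C_p^n$ acts faithfully on $N$.
\end{lemma}

\pf Subgroups of $S$ are also sections of $G$, so we may assume that
$S/\Fit S$ is elementary abelian of rank $r(S)$.  Let $K\leq G$ be
minimal among the subgroups that map onto $S$.  The kernel of $K\to S$
lies in the Frattini subgroup of $K$, and so $K/\Fit K\cong S/\Fit S$
by Gasch\"utz's theorem.  For the last claim, note that
$\Fit(N\rtimes E)=N$.  \qed

\medskip
The next lemma is in the spirit of Segev and Webb~\cite{sw}.

\begin{lemma}\label{normal}
Let $L$ be a normal subgroup of a finite group $W$, and suppose that
$\rH_{k-1}(S_p(W);\F_p)\neq0$.  There is an elementary abelian
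$p$-subgroup $E\leq W$, of some rank $e\geq0$, such that $E\cap L=1$
and $\rH_{k-e-1}(S_p(C_L(E));\F_p)\neq0$.
\end{lemma}

\pf The subposet $\mathcal A=\{D\in A_p(W):D\cap L\neq1\}$ deforms
onto $A_p(L)$ by $D\mapsto D\cap L$.  If
$\rH_{k-1}(\mathcal A;\F_p)\neq0$, take $E=1$.  Otherwise add the
remaining elements of $A_p(W)$ one at a time, in order of increasing
rank.  For some element $E$, of rank $e$ say, the link along which it
is attached must have non-zero $\rH_{k-2}(-;\F_p)$.  This link is the
join of the poset of proper non-trivial subgroups of $E$, which is a
wedge of $(e-2)$-spheres, with $\{D\in\mathcal A:D>E\}$.  The maps
$D\mapsto D\cap L$ and $D'\mapsto D'E$ are inverse homotopy
equivalences between the latter poset and $A_p(C_L(E))$.  \qed

\medskip
For a non-abelian finite simple group $S$, let $t(S)$ be the largest
$t$ such that $S$ has a section that is a direct product of $t$
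dihedral groups, each of order twice an odd prime.

\begin{lemma}\label{simple}
There is a constant $c_0\geq4$ such that, for every non-abelian finite
simple group $S$ and every prime $p$, we have $t(S)\geq1$, the
$p$-rank of $\Out S$ is at most $4$, and $h_p(S)\leq c_0\,t(S)$.
\end{lemma}

\pf We use the classification, and refer to~\cite{gls} for the
properties of the simple groups.  An involution of $S$ inverts an
element of odd prime order~\cite[Theorem~2.13]{isaacs}, so
$t(S)\geq1$.  The group $\Out S$ has a normal series with three
factors: a cyclic group or a four-group, a cyclic group, and a
subgroup of $\Sym(3)$.  This bounds its $p$-rank.

For the last claim we may ignore finitely many groups.  By considering
the dimension of $A_p$, one sees that $h_p(S)$ is at most the largest
rank of an elementary abelian $p$-section of $S$.  If $S$ is
alternating of degree $m$, then its $p$-subgroups have order at most
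$p^m$, and it contains $\Sym(m-2)$, so that
$t(S)\geq\lfloor(m-2)/3\rfloor$.  This deals with the alternating
groups.

Now let $S$ be of Lie type in characteristic $q$, with a $BN$-pair of
rank~$l$.  The Weyl group is a section of $S$, and contains $\Sym(l)$
if $l\geq9$.  Hence $l\leq8\,t(S)$ in all cases.

Suppose that $q\neq p$.  The group $S$ is a quotient of a finite
subgroup of $GL_m(\overline\F_q)$ with $m\leq\max\{2l+2,248\}$.  A
finite $p$-subgroup of $GL_m(\overline\F_q)$ is conjugate to a
monomial group, and so is generated by at most $2m$ elements.  Thus
$h_p(S)\leq2m$.

Suppose that $q=p$.  By Bouc's lemma~\cite{bouc}, the poset of
$p$-subgroups properly containing $P$ is homotopy equivalent to its
subposet of those $Q$ with $Q=O_p(N_S(Q))$.  By the Borel--Tits
theorem~\cite[Section~3.1]{gls}, each such $Q$ is the unipotent
radical of a proper parabolic subgroup.  So the subposet has dimension
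less than $l$, and $h_p(S)\leq l$.  \qed

\medskip
\noindent{\sl Proof of Theorem~\ref{rank}.}  Suppose that $K\leq G$
and $K/\Fit K\cong C_p^n$ with $n\geq1$.  Then $K/O_p(K)=N\rtimes E$,
where $N$ is a nilpotent $p'$-group and $E\cong C_p^n$.  The action is
faithful, because $C_E(N)$ is a normal $p$-subgroup.  Quillen's
theorem gives $h_p(K)\geq n$, and so $d(G)\geq n$ by
Corollary~\ref{lower}.  Thus $r(G)\leq d(G)$.

Write $r=r(G)$.  Theorem~\ref{dim} gives $d(G)\leq\max\{4,h(G)\}$, so
it suffices to show that $h(G)\leq(c_0+6)r$, and that $h(G)\leq r$ for
soluble $G$.  Let $W=N_G(P)/P$ for a $p$-subgroup $P$, and suppose
that $\rH_{k-1}(S_p(W);\F_p)\neq0$.  Then $O_p(W)=1$, so $\Fit W$ is a
$p'$-group.  Let $L$ be the product of the components of $W$.  Recall
from~\cite[Chapter~9]{isaacs} that $L$ is perfect and commutes with
$\Fit W$, that $L/Z(L)=S_1\times\cdots\times S_m$ with the $S_i$
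non-abelian simple, and that $L\Fit W$ contains its own centralizer.
Lemma~\ref{section}, applied to a product of dihedral groups, gives
$$m\leq t(S_1)+\cdots+t(S_m)\leq r.$$
Choose $E$, of rank $e$, as in Lemma~\ref{normal}.  We bound $k-e$ and
$e$ separately.

By Lemma~\ref{simple} and Proposition~\ref{local}, each $S_i$ has a
mod-$p$ acyclic complex of dimension at most $c_0\,t(S_i)$ whose
stabilizers are $p$-groups.  The product is such a complex for
$L/Z(L)$, of dimension at most $c_0r$.  Since $Z(L)$ is a central
$p'$-subgroup of $L$, the poset $S_p(C_L(E))$ is isomorphic to
$S_p(K)$, where $K$ is the image of $C_L(E)$ in $L/Z(L)$.
Corollary~\ref{lower} now gives $k-e\leq c_0r$.

Let $E_1=C_E(\Fit W)$.  Let $E_2\leq E_1$ consist of the elements that
normalize every $S_i$, and let $E_3\leq E_2$ consist of those that
induce an inner automorphism of every $S_i$.  The rank of $E/E_1$ is
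at most $r$, by Lemma~\ref{section}.  The group $E_1/E_2$ embeds in
$\Sym(m)$, so has rank at most $m$.  The rank of $E_2/E_3$ is at most
$4m$, by Lemma~\ref{simple}.  If $x\in E_3$, there is $y\in L$ such
that $xy^{-1}$ centralizes $L/Z(L)$.  Then $xy^{-1}$ centralizes the
perfect group $L$, and it also centralizes $\Fit W$.  Hence
$x\in L\Fit W$.  As $x$ is a $p$-element it lies in $L$, and so $x=1$.
It follows that $e\leq r+5m\leq6r$, and so $k\leq(c_0+6)r$.

If $G$ is soluble then $L=1$ and $m=0$, whence $k=e\leq r$.  \qed

\begin{remark}
In particular $d(\Sym(3)^n)=n$ for $n\geq4$.  On the other hand, a
finite nilpotent group $G$ has $h(G)=0$, so $d(G)\leq3$ however many
primes divide its order.
\end{remark}

\medskip
\section{The hierarchies built on $\FF$ and $\PP$}
\medskip

To pass to infinite groups we use the join construction of Kropholler
and Mislin~\cite[Section~8]{km}, in the equivariant form given in the
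proof of~\cite[Proposition~3.1]{ln}.

\begin{lemma}\label{join}
Let $X$ be a contractible $G$-complex of dimension $n$.  Suppose that
each stabilizer acts on a contractible complex of dimension at most
$m$ with stabilizers in $\XX$.  Then $G$ acts on a contractible
complex of dimension less than $(n+1)(m+1)$ with stabilizers in $\XX$.
\end{lemma}

\pf All the complexes may be taken to be simplicial.  Choose a complex
$Y(v)$ as in the hypothesis for one vertex $v$ in each orbit, and
define $Y(v)$ for the other vertices by inducing up to $G$.  Let $Y$
be the union of the joins $Y(v_0)*\cdots*Y(v_k)$ over the simplices
$(v_0,\ldots,v_k)$ of $X$.  In the natural $G$-map $Y\to X$ each
closed simplex has contractible preimage, so $Y$ is contractible.  The
stabilizer of a simplex of $Y$ fixes a vertex of some $Y(v)$, and so
lies in $\XX$.  \qed

\begin{theorem}\label{main}
A group $G$ lies in $\HP1$ if and only if it lies in $\HF1$ and $r(G)$
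is finite.
\end{theorem}

\pf If $X$ is a contractible $G$-complex with stabilizers in $\PP$,
then $r(K)\leq d(K)\leq\dim X$ for every finite $K\leq G$, by
Theorem~\ref{rank}.  Conversely, if $r(G)$ is finite then the same
theorem gives $d(K)\leq c\,(r(G)+1)$ for every finite $K\leq G$.  Now
apply Lemma~\ref{join} to a finite-dimensional contractible
$G$-complex with finite stabilizers.  \qed

\begin{corollary}
If $r(G)$ is finite and $\alpha\geq1$, then $G\in\HF\alpha$ if and
only if $G\in\HP\alpha$.  This applies to every subgroup of $GL_m(k)$,
for any field $k$.
\end{corollary}

\pf The first claim follows by induction on $\alpha$, since finiteness
of $r$ passes to subgroups.  By Mal'cev's
theorem~\cite[Theorem~3.6]{wehrfritz}, a finite soluble subgroup $K$
of $GL_m(k)$ has a normal subgroup, of index bounded in terms of $m$,
that is triangularizable over $\overline k$.  The unipotent elements
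of that subgroup form a nilpotent normal subgroup of $K$, and modulo
them it is generated by at most $m$ elements.  This bounds the number
of generators of $K/\Fit K$.  \qed

\medskip
We now compare the higher levels.  Let $D=\langle s,t\rangle$ be the
infinite dihedral group, acting on $\Z$ by $s(i)=-i$ and $t(i)=1-i$.
For a group $H$, define
$$\Theta H=\Big(\bigoplus_{i\in\Z}H\Big)\rtimes D,$$
and for $A\leq H$ let $A_i$ be the copy of $A$ in the $i$th factor.
If $H$ is generated by two finite $2$-subgroups $A$ and $B$, then
$\Theta H$ is generated by the two finite $2$-subgroups
$A_0\times\langle s\rangle$ and $(B_0\times B_1)\rtimes\langle t\rangle$.
The next proof is a Helly-type argument of the kind used
in~\cite{abjlms,bridson}.

\begin{proposition}\label{notin}
Suppose that $H$ is generated by two finite $2$-subgroups.  If
$H\notin\XX$, then $\Theta H\notin\clh_1\XX$.
\end{proposition}

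\pf Let $H=\langle A,B\rangle$ as above.  Let $X$ be a
finite-dimensional contractible $\Theta H$-complex, and take
$k>\dim X$.  It suffices to show that one of $H_1,\ldots,H_k$ fixes a
point.  Suppose not, and let $U$ be the union of the $2k$ subcomplexes
$X^{A_i}$ and $X^{B_i}$, for $1\leq i\leq k$.  An intersection of some
of these is empty if it involves both $A_i$ and $B_i$ for some $i$.
Otherwise it is the fixed set of a finite $2$-group, and so is mod-$2$
acyclic.  The nerve of the cover is therefore the join of $k$ copies
of $S^0$.  Hence $H_k(X,U;\F_2)\cong\rH_{k-1}(U;\F_2)\neq0$, which
contradicts the choice of $k$.  \qed

\begin{proposition}\label{in}
Suppose that $\XX$ is closed under finite direct products and under
$H\mapsto H\wr C_2$.  Then so is $\clh_1\XX$, and
$\Theta H\in\clh_1\XX$ for every $H\in\XX$.
\end{proposition}

\pf For direct products, take the product of the complexes.  If $H$
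acts on a simplicial complex $X$, then $H\wr C_2$ acts on the
barycentric subdivision of $X\times X$.  The stabilizer of $(x,y)$ is
isomorphic to $H_x\wr C_2$ if $x$ and $y$ are in the same orbit, and
to $H_x\times H_y$ if not.  This proves the first claim.

The group $\Theta H$ acts on the real line through $D$.  Each vertex
stabilizer is the union of an ascending sequence of groups of the form
$H^k\wr C_2$ or $H\times(H^k\wr C_2)$.  It therefore acts on a tree
with stabilizers in $\XX$, and Lemma~\ref{join} applies.  \qed

\begin{theorem}\label{levels}
For every integer $n\geq0$ we have
$$\HP n\subsetneq\HF n\subsetneq\HP{n+1}.$$
More precisely, $\Theta^n\Sym(3)$ lies in $\HF n$ but not in $\HP n$,
and $\Theta^nD$ lies in $\HP{n+1}$ but not in $\HF n$.  For every
infinite ordinal $\alpha$ we have $\HP\alpha=\HF\alpha$.
\end{theorem}

\pf Applying $\clh_1$ repeatedly to $\PP\subseteq\FF\subseteq\HP1$
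gives the inclusions.  It follows that $\HP\omega=\HF\omega$, and then
that all later levels agree.

Both $\Sym(3)$ and $D$ are generated by two involutions, with
$\Sym(3)\notin\PP$ and $D\notin\FF$.  By Proposition~\ref{notin} and
induction, $\Theta^n\Sym(3)\notin\HP n$ and $\Theta^nD\notin\HF n$.
The class $\FF$ and the class $\TT$ of finite $2$-groups both satisfy
the hypotheses of Proposition~\ref{in}.  Since $\Sym(3)\in\FF$ and
$D\in\clh_1\TT$, induction gives $\Theta^n\Sym(3)\in\HF n$ and
$\Theta^nD\in\clh_{n+1}\TT\subseteq\HP{n+1}$.  \qed

\begin{remark}
A finitely generated soluble group of derived length $n$ lies in
$\HF n$~\cite[Section~2]{jkl}.  Theorem~\ref{levels} shows that no
single finite level contains all finitely generated soluble groups.
\end{remark}

\medskip
\section{Finiteness conditions relative to finite subgroups}
\medskip

We recall the definitions from~\cite{n} and~\cite[Section~4]{ln}.  A
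$G$-module is {\sl $\FF$-projective} if it is a summand of a direct
sum of modules induced from finite subgroups.  An exact sequence of
$G$-modules is {\sl $\FF$-split} if it splits over every finite
subgroup.  The group $G$ is {\sl of type $\FF\FP_n$}, for
$n\leq\infty$, if $\Z$ has an $\FF$-split resolution by
$\FF$-projectives that are finitely generated in all degrees up to $n$.

\begin{theorem}\label{counter}
For each prime $p$ and each integer $n\geq0$ there is a virtually
torsion-free group $G$ of type $\Finf$ with the following properties.
\begin{enumerate}
\item $G$ has exactly one conjugacy class of non-trivial finite
subgroups, and they have order $p$.
\item $G$ is of type $\FF\FP_n$ but not of type $\FF\FP_{n+1}$.
\end{enumerate}
In particular, Conjecture~4.3 of~\cite{ln} is false.
\end{theorem}

\begin{lemma}\label{weyl}
Suppose that $C\leq G$ has prime order $p$ and that every non-trivial
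finite subgroup of $G$ is conjugate to $C$.  Put $W=N_G(C)/C$.  If $G$
is of type $\FF\FP_n$, then $W$ is of type $\FP_n$ over $\F_p$.  If
$G$ and $W$ are both of type $\FP_n$, then $G$ is of type $\FF\FP_n$.
\end{lemma}

\pf Each $\FF$-projective module is a summand of some $\Ind_C^GV$.  If
the module is finitely generated, its image lies in $\Ind_C^GV_0$ for
a finitely generated submodule $V_0$, so we may take $V$ to be
finitely generated.  The group $C$ permutes freely the cosets $gC$
with $g\notin N_G(C)$.  Hence
$$\widehat H^0(C;\Ind_C^GV)\cong\Ind_C^{N_G(C)}\widehat H^0(C;V).$$
This is a free $\F_pW$-module, of finite rank if $V$ is finitely
generated.  The additive functor $\widehat H^0(C;-)$ keeps $\FF$-split
sequences exact, and it sends $\Z$ to $\F_p$.  The first claim follows.

A group with finitely many conjugacy classes of finite subgroups, each
with centralizer of type $\FP_n$, is of type Bredon
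$\FP_n$~\cite[Lemma~3.1]{kmn}.  So under the hypotheses of the second
claim, the constant Bredon module has a free resolution that is
finitely generated up to degree $n$.  Over a finite subgroup the
constant module is itself free, so the resolution splits there.  Its
value at the trivial subgroup is the required resolution of~$\Z$.  \qed

\medskip
Our examples combine two known ideas.  Leary and Nucinkis~\cite{vf}
used finite group actions on Bestvina--Brady kernels to make
centralizers with bad finiteness properties.  Bartholdi, de Cornulier
and Kochloukova~\cite{bck}, and Kropholler and Martino~\cite{kma},
used Thompson's group to place infinite direct sums inside groups of
type $\FP_\infty$.

Let $F$ be Thompson's group, acting on the set $\Omega$ of dyadic
rationals in $(0,1)$.  It is torsion-free and of type
$\Finf$~\cite{bg}.  It preserves the order on $\Omega$ and is
transitive on the $k$-element subsets, with stabilizers isomorphic to
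$F^{k+1}$.  Let $A$ be the free group on $x_1,\ldots,x_p$, and let a
group $C=\langle\gamma\rangle$ of order $p$ permute these generators
cyclically.  Then $\gamma$ fixes no non-trivial reduced word, and
$A\rtimes C\cong\Z*C$.  Put $\Lambda=\bigoplus_\Omega A$.  The group
$F\times C$ acts on $\Lambda$, with $F$ permuting the factors and $C$
acting on each of them.  This action preserves the homomorphism
$\chi\colon\Lambda\to\Z$ that sends every $x_i$, in every factor, to
$1$.  Let $\Lambda_0=\ker\chi$.

\begin{proposition}\label{finf}
The group $\Lambda_0\rtimes F$ is of type $\Finf$.
\end{proposition}

\pf Let $T$ be the Cayley tree of $A$, based at the identity.  Let $Y$
be the directed union of the cube complexes $T^S$ over the finite
subsets $S\subset\Omega$.  The group $\Lambda\rtimes F$ acts on $Y$,
and the vertex set of $Y$ is $\Lambda$.  Extend $\chi$ affinely over
the cubes, and let $Y_0$ be the level set at height $0$.  It is
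preserved by $\Lambda_0\rtimes F$.

In $T^S$, every ascending or descending link is a join of $|S|$ sets
of $p$ points, and so is a wedge of $(|S|-1)$-spheres.  By
Bestvina--Brady Morse theory~\cite{bb}, the contractible space $T^S$
is obtained from $Y_0\cap T^S$, up to homotopy, by attaching cells of
dimension $|S|$.  Thus $Y_0\cap T^S$ is $(|S|-2)$-connected.  Since
$\Omega$ is infinite, $Y_0$ is contractible.

The cells of $Y_0$ are the vertices of height $0$ and the slices of
cubes whose interiors meet $Y_0$.  Slices of $k$-cubes have dimension
$k-1$.  A $k$-cube is specified by its lowest vertex $v$, a
$k$-element subset $S\subset\Omega$, and a function
$S\to\{x_1,\ldots,x_p\}$.  If it meets $Y_0$ then
$-k\leq\chi(v)\leq0$.  The group $\Lambda_0\rtimes F$ is transitive on
the vertices of each height.  It is normal in $\Lambda\rtimes F$, so
it contains the whole stabilizer $vFv^{-1}$ of $v$.  Hence there are
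finitely many orbits of cells of $Y_0$ in each dimension.  Moreover
the stabilizer of a $k$-cube fixes it pointwise and is isomorphic to
$F^{k+1}$, which is of type $\Finf$.  The claim follows from Brown's
criterion~\cite{brown87}.  \qed

\medskip
\noindent{\sl Proof of Theorem~\ref{counter}.}  Let $B$ be the direct
product of $n+1$ free groups of rank two, and let $\beta\colon B\to\Z$
send each standard generator to $1$.  The Stallings--Bieri group
$B_0=\ker\beta$ is of type $\FP_n$, but is not of type $\FP_{n+1}$
over $\F_p$; this is the main theorem of~\cite{bb} for the octahedral
$n$-sphere.  Put
$$\Gamma=B\times\big(\Lambda\rtimes(F\times C)\big).$$
Let $G$ be the kernel of the homomorphism $\Gamma\to\Z$ that equals
$\beta$ on $B$, equals $\chi$ on $\Lambda$, and vanishes on
$F\times C$.  There is an exact sequence
$$1\to\Lambda_0\rtimes(F\times C)\to G\to B\to1,$$
so $G$ is of type $\Finf$ by Proposition~\ref{finf}.

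The projection $\Gamma\to C$ has torsion-free kernel.  So $G$ is
virtually torsion-free, and each non-trivial finite subgroup is
generated by an element $g$ of order $p$ that maps to $\gamma$.  The
image of $g$ in the torsion-free group $B\times F$ is trivial, and
hence $g=a\gamma$ for some $a=(a_\omega)\in\Lambda$.  Each
$a_\omega\gamma$ has order $p$ in $A\rtimes C\cong\Z*C$, and so equals
$u_\omega\gamma u_\omega^{-1}$ for some $u_\omega\in A$.  Take
$u_\omega=1$ whenever $a_\omega=1$.  Then $u=(u_\omega)$ lies in
$\Lambda$ and $g=u\gamma u^{-1}$.  Choose $b\in B$ with
$\beta(b)=-\chi(u)$.  The element $bu$ lies in $G$ and conjugates
$\gamma$ to $g$.  This proves~(1).

An element of $\Gamma$ that normalizes $C$ centralizes it, as one sees
by projecting to $C$.  Since $\gamma$ fixes no non-trivial element of
$\Lambda$, we have $N_\Gamma(C)=B\times F\times C$.  Therefore
$$N_G(C)/C\cong B_0\times F.$$
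This group is of type $\FP_n$.  It is not of type $\FP_{n+1}$ over
$\F_p$, because its retract $B_0$ is not.  Now (2) follows from
Lemma~\ref{weyl}.  \qed

\begin{remark}
When $n=0$ the centralizer of $C$ in $G$ is not even finitely
generated.  This contrasts with a theorem of
Hamilton~\cite[Theorem~E]{hamilton}: in a group that is virtually of
type $\FP$ over $\F_p$, the centralizer of a $p$-subgroup is again of
that type.  Our examples contain $F$, and so lie outside
$\clh\FF$~\cite{k}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abjlms} G.~Arzhantseva, M.~R.~Bridson, T.~Januszkiewicz,
I.~J.~Leary, A.~Minasyan and J.~\'Swi\c atkowski, Infinite groups with
fixed point properties, {\it Geom. Topol.} 13 (2009), 1229--1263.

\bibitem{bck} L.~Bartholdi, Y.~de Cornulier and D.~H.~Kochloukova,
Homological finiteness properties of wreath products, {\it Q. J.
Math.} 66 (2015), 437--457.

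\bibitem{bb} M.~Bestvina and N.~Brady, Morse theory and finiteness
properties of groups, {\it Invent. Math.} 129 (1997), 445--470.

\bibitem{bouc} S.~Bouc, Homologie de certains ensembles ordonn\'es,
{\it C. R. Acad. Sci. Paris S\'er. I} 299 (1984), 49--52.

\bibitem{bridson} M.~R.~Bridson, On the dimension of CAT(0) spaces
where mapping class groups act, {\it J. Reine Angew. Math.} 673
(2012), 55--68.

\bibitem{brown} K.~S.~Brown, {\it Cohomology of groups}, Springer, 1982.

\bibitem{brown87} K.~S.~Brown, Finiteness properties of groups, {\it
J. Pure Appl. Algebra} 44 (1987), 45--75.

\bibitem{bg} K.~S.~Brown and R.~Geoghegan, An infinite-dimensional
torsion-free $\FP_\infty$ group, {\it Invent. Math.} 77 (1984),
367--381.

\bibitem{cd} C.~Casacuberta and W.~Dicks, On finite groups acting on
acyclic complexes of dimension two, {\it Publ. Mat.} 36 (1992),
463--466.

\bibitem{fs} F.~Fournier-Facio and B.~Sun, Dimensions of finitely
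generated simple groups and their subgroups, arXiv:2503.01987.

\bibitem{gls} D.~Gorenstein, R.~Lyons and R.~Solomon, {\it The
classification of the finite simple groups, Number 3}, Amer. Math.
Soc., 1998.

\bibitem{grodal} J.~Grodal, Higher limits via subgroup complexes, {\it
Ann. of Math.} 155 (2002), 405--457.

\bibitem{hy} I.~Hambleton and E.~Yal\c c\i n, Group actions on spheres
with rank one prime power isotropy, arXiv:1503.06298.

\bibitem{hamilton} M.~Hamilton, When is group cohomology finitary?,
arXiv:0803.2540.

\bibitem{isaacs} I.~M.~Isaacs, {\it Finite group theory}, Amer. Math.
Soc., 2008.

\bibitem{jmo} S.~Jackowski, J.~McClure and B.~Oliver, Homotopy
classification of self-maps of $BG$ via $G$-actions, I, {\it Ann. of
Math.} 135 (1992), 183--226.

\bibitem{jkl} T.~Januszkiewicz, P.~H.~Kropholler and I.~J.~Leary,
Groups possessing extensive hierarchical decompositions, {\it Bull.
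Lond. Math. Soc.} 42 (2010), 896--904.

\bibitem{k} P.~H.~Kropholler, On groups of type $(\FP)_\infty$, {\it
J. Pure Appl. Algebra} 90 (1993), 55--67.

\bibitem{kmn} P.~H.~Kropholler, C.~Mart\'\i nez-P\'erez and
B.~E.~A.~Nucinkis, Cohomological finiteness conditions for elementary
amenable groups, {\it J. Reine Angew. Math.} 637 (2009), 49--62.

\bibitem{kma} P.~H.~Kropholler and A.~Martino, Graph-wreath products
and finiteness conditions, {\it J. Pure Appl. Algebra} 220 (2016),
422--434.

\bibitem{km} P.~H.~Kropholler and G.~Mislin, Groups acting on finite
dimensional spaces with finite stabilizers, {\it Comment. Math. Helv.}
73 (1998), 122--136.

\bibitem{vf} I.~J.~Leary and B.~E.~A.~Nucinkis, Some groups of type
$VF$, {\it Invent. Math.} 151 (2003), 135--165.

\bibitem{ln} I.~J.~Leary and B.~E.~A.~Nucinkis, On groups acting on
contractible spaces with stabilizers of prime power order, {\it J.
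Group Theory} 13 (2010); arXiv:0903.1189.

\bibitem{n} B.~E.~A.~Nucinkis, Cohomology relative to a $G$-set and
finiteness conditions, {\it Topology Appl.} 92 (1999), 153--171.

\bibitem{oliver} R.~Oliver, Fixed-point sets of group actions on
finite acyclic complexes, {\it Comment. Math. Helv.} 50 (1975),
155--177.

\bibitem{quillen} D.~Quillen, Homotopy properties of the poset of
nontrivial $p$-subgroups of a group, {\it Adv. Math.} 28 (1978),
101--128.

\bibitem{sw} Y.~Segev and P.~Webb, Extensions of $G$-posets and
Quillen's complex, {\it J. Austral. Math. Soc. Ser. A} 57 (1994),
60--75.

\bibitem{sjg} S.~St.~John-Green, Cohomological finiteness conditions
for Mackey and cohomological Mackey functors, arXiv:1310.6262.

\bibitem{wehrfritz} B.~A.~F.~Wehrfritz, {\it Infinite linear groups},
Springer, 1973.

\end{thebibliography}

\end{document}
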